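\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{A short proof of the classification of singular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viktorova's theorem that singular complex cubic threefolds carry exactly 204 combinations of isolated singularities, together with her lists of maximal combinations. An Euler characteristic count identifies the singularity from which one projects, and the constellations of $A_n$ singularities are read off from the roots of a binary octic. We also recover her description of the simple combinations by subgraphs of one graph.
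\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the classification, due to Viktorova \cite{Vik}, of the combinations of isolated singularities on cubic hypersurfaces in $\bbP^4$. The corresponding result for cubic surfaces goes back to Schl\"afli \cite{Sch}. Bruce and Wall \cite{BW} later derived it by projecting from a singular point.

For threefolds, Segre \cite{Seg} found the cubic with ten nodes. Yokoyama \cite{Yok} and Allcock \cite{All} described the semistable cubics, and du Plessis and Wall \cite{DPW08} those with a one-parameter group of symmetries. The full list was obtained in \cite{Vik} by comparing the singularities of a cubic $X$ with those of the curve $C$ of lines through a singular point $p$, following Wall \cite{Wall}. Two steps take up most of that proof. When $p$ has corank at least two, its type is found by coordinate changes and by comparison with the adjacencies of unimodal singularities. When $p$ has type $A_n$, one goes through the possible decompositions of $C$ into components, for each $n$ in turn.

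From \cite{Vik} we keep the projection, the division by corank, the plane cubics that appear in coranks two and three, and the use of versality. We replace the two long steps as follows.
\begin{itemize}
\item If $Q$ is the projectivized tangent cone at $p$, the total Milnor number of $X$ equals $11-\chi(Q)+\chi(C)$. This gives the Milnor number of $p$, which together with the lowest jet determines its type. Only $T_{266}$ needs one more line of computation.
\item If $p$ has type $A_n$ with $n\geq3$, then $C$ has an equation $aw^2+bw+c=0$, where $a,b,c$ are binary forms. The singularities of $X$ can be read off from the octic $b^2-4ac$ and the two roots of $a$. This treats all such $n$ at once, and the components of $C$ play no role.
\end{itemize}
Both ideas have antecedents. Marquand and Viktorova \cite{MV} compute the cohomology of $X$ from $C$ and relate it to the total Milnor number. The octic is the branch form of the hyperelliptic genus three curve attached to an $A_3$ point, which appears in \cite{CMJL} and \cite{CMGHL}. Our contribution is to use these two objects to derive the classification. We need no lattice theory, no adjacencies of unimodal singularities and no classification of symmetric cubics.

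For combinations of simple singularities, write $K\leq R$ if the Dynkin graph of $K$ is an induced subgraph of that of $R$. A \emph{worst} singularity of $X$ is one of largest corank and, subject to this, of largest Milnor number. A combination is \emph{maximal} in a class if it does not arise by a small deformation of a cubic with a different combination in that class.

\begin{maintheorem}[Viktorova]\label{main}
Exactly 204 combinations of isolated singularities occur on singular complex cubic threefolds. They are the combinations $T+K$ in which $T$ is a worst singularity and $K\leq R$ for some $R$ listed beside $T$ in Table \ref{list}. Moreover:
\begin{enumerate}
\item The maximal $ADE$ combinations are $E_8+A_2$, $E_7+A_2+A_1$, $E_6+2A_2$, $D_8+A_3$, $D_6+A_3+2A_1$, $D_5+2A_3$, $3D_4$, $A_{11}$, $A_7+A_4$, $2A_5+A_1$, $5A_2$ and $10A_1$.
\item The maximal constellations of $A_n$ singularities are $A_{11}$, $A_7+A_4$, $2A_5+A_1$, $3A_3+A_1$, $2A_3+A_2+2A_1$, $2A_3+4A_1$, $5A_2$ and $10A_1$.
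\end{enumerate}
\end{maintheorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|l|}\hline
$T$ & $R$ & Count & Numbers in \cite{Vik}\\ \hline\hline
$O_{16},U_{12},S_{11},T_{444},Q_{10},T_{344},T_{334},P_8$ & $0$ & 8 & 1--8\\
$T_{266},T_{256},T_{255}$ & $0$ & 3 & 9, 10, 12\\
$T_{246},T_{245}$ & $A_1$ & 4 & 11, 13, 14, 16\\
$X_9$ & $2A_1$ & 3 & 15, 17, 18\\
$J_{10}$ & $A_2$ & 3 & 19--21\\ \hline
$E_8$ & $A_2$ & 3 & 22--24\\
$E_7$ & $A_2+A_1$ & 5 & 25--29\\
$E_6$ & $2A_2$ & 6 & 30--35\\
$D_8,D_7$ & $A_3$ & 10 & 36--45\\
$D_6$ & $A_3+2A_1$ & 11 & 46--56\\
$D_5$ & $2A_3$ & 14 & 57--70\\
$D_4$ & $2D_4$ & 25 & 71--95\\ \hline
$A_{11},A_{10}$ & $0$ & 2 & 96, 97\\
$A_9$ & $A_1$ & 2 & 98, 99\\
$A_8$ & $A_2$ & 3 & 100--102\\
$A_7,A_6$ & $A_4$ & 14 & 103--116\\
$A_5$ & $A_5+A_1$ & 17 & 117--133\\
$A_4$ & $A_7$ & 18 & 134--151\\
$A_3$ & $2A_3+A_1$, $A_3+A_2+2A_1$, $A_3+4A_1$ & 25 & 152--176\\
$A_2$ & $4A_2$, $A_2+4A_1$, $6A_1$ & 18 & 177--194\\
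$A_1$ & $9A_1$ & 10 & 195--204\\ \hline
\end{tabular}
\medskip
\caption{The 204 combinations. The requirement that $T$ be a worst singularity restricts $K$ only in the row $T=A_4$.}\label{list}
\end{table}

Let $\Gamma$ be the graph obtained from $K_{3,3}$ by inserting a vertex in the middle of every edge. The second theorem of \cite{Vik} also has a short proof.

\begin{maintheorem}[Viktorova]\label{graph}
The $ADE$ combinations on cubic threefolds are $5A_2$, $10A_1$, and those whose Dynkin graph is an induced subgraph of $\Gamma$.
\end{maintheorem}

\noindent\textbf{Outline of the paper.}
Section \ref{prelim} proves the projection formula and states the four general results that we quote. Sections \ref{cr3}, \ref{cr2} and \ref{an} establish Table \ref{list} in decreasing order of corank, and Section \ref{an} ends with the proof of Theorem \ref{main}. Theorem \ref{graph} is proved in Section \ref{comb}. The appendix counts the entries of the table.

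\medskip
\noindent\textbf{Conventions.}
The ground field is $\mathbb C$. Types are taken up to stable equivalence and named as in \cite{AGV}. In particular $X_9=T_{244}$, and $O_{16}$ is the cone over a smooth cubic surface. We write $\chi$ for the topological Euler characteristic, $\mu$ for the (total) Milnor number, and $0$ for the empty combination. We put $A_{-1}=A_0=D_0=D_1=0$, $D_2=2A_1$ and $D_3=A_3$. Thus $K\leq A_{N-1}$ if and only if $K=\sum A_{m_i-1}$ for a partition $N=\sum m_i$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $X\subset\bbP^4$ be a cubic singular at $p=[1:0:0:0:0]$. Its equation is
\[
F=x_0\,q(x_1,\dots,x_4)+f(x_1,\dots,x_4),
\]
with $q$ quadratic and $f$ cubic. In $\bbP^3$ put
\[
Q=\{q=0\},\qquad C=\{q=f=0\},\qquad V=\{dq=0\}\subset Q.
\]
The corank of $p$ is the corank of $q$. For coranks $0,1,2,3$ we have $\chi(Q)=4,3,4,3$ respectively.

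\subsection{The projection method}
Smoothing a hypersurface replaces a contractible neighbourhood of each isolated singular point by its Milnor fibre. This gives the following standard formula.

\begin{proposition}[{\cite[Chapter 5, \S4]{Dim}}]\label{euler}
If $Y\subset\bbP^n$ is a hypersurface with isolated singularities and $Y'$ is a smooth one of the same degree, then $\chi(Y)=\chi(Y')+(-1)^n\mu(Y)$.
\end{proposition}

So $\chi(B)=\mu(B)$ for a reduced plane cubic $B$, and $\chi(X)=\mu(X)-6$ if $X$ has isolated singularities. Parts (a) and (b) of the next theorem are due to Wall \cite{Wall}.

\begin{theorem}\label{proj}
Regard $C\setminus V$ as the hypersurface $f=0$ in the smooth surface $Q\setminus V$.
\begin{itemize}
\item[(a)] The singularities of $X$ are isolated if and only if $df$ has no zero on $V$ and $C\setminus V$ has finitely many singular points.
\item[(b)] In that case $X\setminus\{p\}$ and $C\setminus V$ have the same combination of singularities.
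\item[(c)] In that case $\mu(p)=11-\chi(Q)+\chi(C)-\mu(C\setminus V)$.
\end{itemize}
\end{theorem}

\begin{proof}
Projection from $p$ makes $\bbP^4\setminus\{p\}$ a line bundle over $\bbP^3$ with fibre coordinate $x_0$. Since $\partial F/\partial x_0=q$, the singular points of $X\setminus\{p\}$ lie over $C$. Over a point of $V$ we have $dF=df$, so $X$ is singular along the whole fibre if $df=0$ there, and nowhere on it otherwise. Near a point of $Q\setminus V$ take local coordinates $q,z_1,z_2$ and write $f=f_0(z_1,z_2)+q\rho$. Then
\[
F=(x_0+\rho)\,q+f_0(z_1,z_2),
\]
and $x_0+\rho,q,z_1,z_2$ are coordinates along the fibre. Hence $X$ has exactly one singular point over each singular point of $f_0=0$, it has the same type, and there are no others. This proves (a) and (b).

The fibre of $X\setminus\{p\}\to\bbP^3$ is a point over $\bbP^3\setminus Q$, is empty over $Q\setminus C$, and is an affine line over $C$. Therefore $\mu(X)-6=\chi(X)=1+(4-\chi(Q))+\chi(C)$. Now (c) follows from (b).
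\end{proof}

From now on, $X$ has isolated singularities unless we are checking this property.

\subsection{Types of singularities}
Split the variables into a set on which $q$ is nondegenerate and a set on which $q$ does not depend. Let $\psi$ be the critical value of $q+f$ near $0$ with respect to the first set, as a function of the second. By the splitting lemma, $\psi$ has the same type as $p$. Its $3$-jet is the restriction of $f$ to the kernel of $q$. We use the following part of Arnold's classification of function germs.

\begin{theorem}[{\cite[\S\S15--16]{AGV}}]\label{arnold}
Let $\psi$ be a germ in $\kappa$ variables with zero $2$-jet and finite Milnor number~$\mu$.
\begin{itemize}
\item[(i)] If $\kappa\leq1$, the type is $A_\mu$. Here $\mu=1$ if and only if $\kappa=0$, and $\mu=2$ if and only if $j^3\psi\neq0$.
\item[(ii)] Let $\kappa=2$ and $j^3\psi\neq0$. If $j^3\psi$ is not a cube, the type is $D_\mu$. If it is a cube and $\mu=6,7,8,10$, the type is $E_6,E_7,E_8,J_{10}$ respectively.
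\item[(iii)] Let $\kappa=2$ and $j^3\psi=0$, and suppose that $j^4\psi$ has no root of multiplicity three or more. The type is $T_{2lm}$ with $l,m\geq4$ and $l+m+1=\mu$. The number of double roots of $j^4\psi$ is the number of indices $l,m$ that exceed $4$. If $j^6\psi$ is a combination of $x^2y^2,x^6,y^6$ with nonzero coefficients, then $l=m=6$.
\item[(iv)] Let $\kappa=3$. If $j^3\psi$ defines a reduced plane cubic $B$ and $\mu=8+\mu(B)$, the type is given by Table~\ref{cubics}.
\end{itemize}
\end{theorem}

In (iv), each $B$ corresponds to one series in Arnold's list, and $8+\mu(B)$ is the Milnor number of its first member. Table \ref{cubics} contains all seven kinds of reduced plane cubics.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Plane cubic $B$ & Singularities of $B$ & Type of $\psi$\\ \hline\hline
smooth & $0$ & $P_8$\\
nodal & $A_1$ & $T_{334}$\\
cuspidal & $A_2$ & $Q_{10}$\\
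conic and secant & $2A_1$ & $T_{344}$\\
conic and tangent & $A_3$ & $S_{11}$\\
triangle & $3A_1$ & $T_{444}$\\
three concurrent lines & $D_4$ & $U_{12}$\\ \hline
\end{tabular}
\medskip
\caption{Reduced plane cubics}\label{cubics}
\end{table}

\subsection{Deformations}

\begin{theorem}[{du Plessis--Wall, \cite[Proposition 4.1]{DPW00}}]
If a cubic hypersurface has isolated singularities and total Tjurina number less than $16$, then the family of all cubics is a simultaneous versal deformation of its singularities.
\end{theorem}

\begin{theorem}[{Grothendieck, see \cite[\S8.10]{Slo}}]
The combinations on the fibres of a versal deformation of a simple singularity $R$ are exactly the $K\leq R$.
\end{theorem}

The Tjurina number never exceeds the Milnor number, so we obtain:

\begin{corollary}\label{deform}
Let $\mu(X)<16$, and suppose that $X$ has singularities $T+R$, where $R$ is simple and $T$ is arbitrary. For each $K\leq R$, there are arbitrarily small deformations of $X$ with singularities $T+K$. If $T=0$, every small deformation has singularities $K\leq R$.
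\end{corollary}

Every entry of Table \ref{list} except $O_{16}$ has $\mu\leq13$. To establish a row of the table, it is therefore enough to prove the bound $K\leq R$ and to realize $T+R$.

\section{Singularities of corank 3 and 4}\label{cr3}

\begin{proposition}\label{p3}
A point of corank at least $3$ is the only singular point of $X$. Its possible types are $O_{16}$ and the seven types in the last column of Table \ref{cubics}.
\end{proposition}

\begin{proof}
In corank $4$, $X$ is a cone over a cubic surface, and its singularities are isolated exactly when that surface is smooth.

In corank $3$ take $q=x_1^2$. Then $Q=V$ is a plane, so $p$ is the only singular point. Write $f=k+x_1g$ with $k=k(x_2,x_3,x_4)$, and let $B=\{k=0\}\subset V$. On $V$ we have $df=dk+g\,dx_1$. By Theorem \ref{proj}(a), the singularity is isolated exactly when $g$ has no zero on the singular locus of $B$. Such a $g$ exists if and only if $B$ is reduced. Theorem \ref{proj}(c) gives $\mu(p)=8+\chi(B)=8+\mu(B)$, and Theorem \ref{arnold}(iv) applies.
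\end{proof}

\section{Singularities of corank 2}\label{cr2}

Take $q=x_1x_2$ and write $x,y$ for $x_3,x_4$. After adding a linear form to $x_0$, we have
\[
f=k(x,y)+x_1\,g(x_1,x,y)+x_2\,h(x_2,x,y).
\]
So $C$ is the union of the plane cubics $C_1=\{k+x_1g=0\}$ and $C_2=\{k+x_2h=0\}$, whose planes meet in the line $L=V$. Any two plane cubics with the same restriction $k$ to $L$ arise in this way. We may assume that $k$ is $x^3+y^3$, $x^2y$, $x^3$ or $0$. Let $g_0,h_0$ be the restrictions of $g,h$ to $L$.

\begin{lemma}\label{pair}
The singularities of $X$ are isolated if and only if $C_1$ and $C_2$ are reduced and have no common singular point on $L$. In that case, let $K_i$ be the combination of singularities of $C_i$ off $L$, and let $\nu_i$ be the sum of the Milnor numbers of $C_i$ on $L$. Then $X\setminus\{p\}$ has singularities $K_1+K_2$, and
\begin{equation}\label{mu2}
\mu(p)=7-\chi(L\cap C)+\nu_1+\nu_2.
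\end{equation}
\end{lemma}

\begin{proof}
On $L$ we have $df=dk+g_0\,dx_1+h_0\,dx_2$. The singular points of $C_1$ on $L$ are given by $dk=g_0=0$, and those of $C_2$ by $dk=h_0=0$. So the zeros of $df$ on $L$ are the common singular points. There is such a point whenever one of the curves is singular along all of $L$. Now apply Theorem \ref{proj}, using $\chi(C)=\chi(C_1)+\chi(C_2)-\chi(L\cap C)$ and $\chi(C_i)=\nu_i+\mu(K_i)$.
\end{proof}

\begin{lemma}\label{line}
Let $B$ be a reduced plane cubic whose equation restricts to $k$ on the line $L=\{z=0\}$. Define $\nu$ and $K$ for $B$ as in Lemma \ref{pair}. The possible values of $\nu$, and sharp bounds for $K$, are given in Table \ref{pairs}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l||c|}\hline
$k$ & $\nu$ & Bound for $K$ & Attained by & Type of $p$ if $(\nu_1,\nu_2)=(\nu,0)$\\ \hline\hline
$x^3+y^3$ & 0 & $D_4$ & $x^3+y^3$ & $D_4$\\ \hline
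$x^2y$ & 0 & $A_3$ & $y(x^2+yz)$ & $D_5$\\
 & 1 & $2A_1$ & $y(x^2+z^2)$ & $D_6$\\
 & 2 & $0$ & $x^2y+z^3$ & $D_7$\\
 & 3 & $0$ & $x(xy+z^2)$ & $D_8$\\ \hline
$x^3$ & 0 & $A_2$ & $x^3+y^2z$ & $E_6$\\
 & 1 & $A_1$ & $x(x^2+yz)$ & $E_7$\\
 & 2 & $0$ & $x^3+yz^2$ & $E_8$\\
 & 4 & $0$ & $x^3+z^3$ & $J_{10}$\\ \hline
$0$ & 2 & $A_1$ & $xyz$ & \\
 & 3 & $0$ & $z(x^2+yz)$ & \\
 & 4 & $0$ & $z(x^2+z^2)$ & \\ \hline
\end{tabular}
\medskip
\caption{A plane cubic and a line}\label{pairs}
\end{table}

\begin{proof}
We use the list in Table \ref{cubics}. If $k\neq0$, a singular point of $B$ on $L$ must be the multiple root of $k$. This settles $k=x^3+y^3$. For $k=x^2y$, the double root is at worst a double point of $B$. If it is a smooth point, then $B$ is not a union of lines. For $k=x^3$, every component of $B$ meets $L$ only at the triple root. So $B$ is neither a triangle nor a conic with a tangent, and it is irreducible if $\nu=0$. For $k=0$, $B$ is the union of $L$ and a conic. The conic is transverse to $L$, or smooth and tangent to $L$, or a pair of lines meeting on $L$. In each case the bounds now follow from Table \ref{cubics}.
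\end{proof}

\begin{proposition}\label{p2}
The combinations containing a point of corank $2$ are those in the rows of Table \ref{list} from $T_{266}$ to $D_4$.
\end{proposition}

\begin{proof}
Suppose that $k\neq0$. It has at most one multiple root, so by Lemma \ref{pair} we may assume $\nu_2=0$. By \eqref{mu2}, $\mu(p)$ equals $4$, $5+\nu_1$ or $6+\nu_1$ for $k=x^3+y^3$, $x^2y$ or $x^3$ respectively. Since $j^3\psi=k$, Theorem \ref{arnold}(ii) gives the last column of Table \ref{pairs}. Adding the bounds for $K_1$ and $K_2$ gives the rows from $J_{10}$ to $D_4$. The curves in Table \ref{pairs} attain both bounds at once.

Suppose that $k=0$. Then $q+f=(x_1+h)(x_2+g)-gh$, so $j^4\psi=-g_0h_0$. By Lemma \ref{pair}, the quadratic forms $g_0$ and $h_0$ have no common root. The first has a double root exactly when $\nu_1>2$, and the second exactly when $\nu_2>2$. By \eqref{mu2}, $\mu(p)=5+\nu_1+\nu_2$. Theorem \ref{arnold}(iii) now forces the type of $p$ to be
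\[
T_{2,\,\nu_1+2,\,\nu_2+2},
\]
except that for $\nu_1=\nu_2=4$ we must still exclude $T_{257}$. In that case both conics are pairs of lines meeting on $L$, at different points. We can therefore choose coordinates with $g=x^2+\alpha x_1^2$, $h=y^2+\beta x_2^2$ and $\alpha\beta\neq0$. Then
\[
q+f=(x_1+y^2)(x_2+x^2)-x^2y^2+\alpha x_1^3+\beta x_2^3,
\]
so $j^6\psi=-x^2y^2-\alpha y^6-\beta x^6$ and the type is $T_{266}$.

Each $i$ with $\nu_i=2$ contributes at most one further singular point, a node. This gives the bounds in the rows from $T_{266}$ to $X_9$. To attain them, take two curves from Table \ref{pairs} and apply a general linear change of $x,y$ to one of them.
\end{proof}

\section{Constellations of $A_n$ singularities}\label{an}

If $p$ has corank $1$, take $q=x_1x_3-x_2^2$ and parametrize $Q$ by $[s^2:st:t^2:w]$. Then $V$ is the vertex, and $Q\setminus V$ is a line bundle over the line $\bbP^1$ with coordinates $[s:t]$. We have
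\begin{equation}\label{cone}
f|_Q=ew^3+aw^2+bw+c,
\end{equation}
where $e$ is a constant and $a,b,c$ are binary forms of degrees $2,4,6$. Every such expression comes from a cubic form $f$. The differential $df$ vanishes at the vertex only if $e=0$ and $a=0$. Since $j^3\psi=ew^3$, the point $p$ has type $A_2$ exactly when $e\neq0$.

\subsection{The binary octic}

\begin{proposition}\label{octic}
If $p$ has type $A_n$ with $n\geq3$, the combination on $X$ is one of the following, with $p$ written first:
\begin{itemize}
\item[(a)] $A_3+D_i+D_j+K$, with $i+j\leq8$ and $K\leq A_{7-i-j}$;
\item[(b)] $A_4+K$, with $K\leq A_7$;
\item[(c)] $A_{m+3}+K$, with $2\leq m\leq8$ and $K\leq A_{7-m}$;
\item[(d)] $A_5+A_1+K$, with $K\leq A_5$;
\item[(e)] $A_7+K$, with $K\leq A_4$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $e=0$ and $a\neq0$. Put $\Delta=b^2-4ac$. Away from the roots of $a$, the curve $C$ is given by $(2aw+b)^2=\Delta$. As it is reduced, $\Delta$ is a nonzero octic.

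For $r\in\bbP^1$, let $C_r$ be the fibre of $C\setminus V$ over $r$, and let $\mu_r$ be the sum of the Milnor numbers of $C$ at the points of $C_r$. Put
\[
m_r=\ord_r\Delta,\qquad \varepsilon_r=m_r+\chi(C_r)-2-\mu_r .
\]
Counting the vertex and the fibres gives $\chi(C)=1+4+\sum_r(\chi(C_r)-2)$. Since $\sum m_r=8$, Theorem \ref{proj}(c) becomes
\begin{equation}\label{n}
n=5+\sum_r\varepsilon_r .
\end{equation}
If $a(r)\neq0$, the singularities on $C_r$ are $A_{m_r-1}$, and $\varepsilon_r=0$. At a root $r$ of $a$, the possibilities are as follows.
\[
\begin{array}{|c|l|c|c|c|c|}\hline
\ord_r a & \text{Condition at } r & m_r & \chi(C_r) & \text{Singularities on } C_r & \varepsilon_r\\ \hline\hline
1 & b\neq0 & 0 & 1 & 0 & -1\\
1 & b=0,\ c\neq0 & 1 & 0 & 0 & -1\\
1 & b=c=0 & \geq2 & 1 & D_{m_r} & -1\\ \hline
2 & b\neq0 & 0 & 1 & 0 & -1\\
2 & b=0,\ c\neq0 & \geq2 & 0 & 0 & m_r-2\\
2 & \ord_r b=1,\ c=0 & 2 & 1 & A_1 & 0\\
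2 & \ord_r b\geq2,\ \ord_r c=1 & 3 & 1 & 0 & 2\\ \hline
\end{array}
\]
To check this, note that $C_r$ is given by $b(r)w+c(r)=0$. So it is a reduced point or empty unless $b(r)=c(r)=0$. In that case let $u$ be a local coordinate at $r$. Then $C$ is the union of the line $u=0$ and the curve
\[
(a/u)\,w^2+(b/u)\,w+c/u=0,
\]
whose discriminant is $\Delta/u^2$. In the third row, completing the square brings $C$ to the form $u(w^2-u^{m_r-2})=0$, which has singularities $D_{m_r}$. In the sixth row the two curves meet once, transversally. In the seventh they do not meet. The only case left is that $u^2$ divides $a$, $b$ and $c$, and then $C$ is not reduced.

If $a$ has two simple roots, then $n=3$ by \eqref{n}. Let $i,j$ be the orders of $\Delta$ at these roots. The multiplicities of the other roots of $\Delta$ form a partition of $8-i-j$, and we get (a). If $a$ has a double root, the last four rows give (b), (c), (d) and (e) in the same way.
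\end{proof}

\begin{corollary}\label{c3}
If a worst singularity $p$ of $X$ has type $A_n$ with $n\geq3$, then $n\leq11$ and the other singularities are bounded as in Table \ref{list}.
\end{corollary}

\begin{proof}
For $n\geq4$, collect the cases (b)--(e). For $n=3$ we are in case (a), and no singularity is worse than $A_3$. Give the terms $D_m$ and $A_{m-1}$ weight $m$. The singularities of $X\setminus\{p\}$ are then a sum of terms $A_1,A_2,A_3$ and at most two terms $D_2,D_3$, of total weight at most $8$.

If there are fewer than two $D$-terms, we can enlarge the sum without exceeding this weight. Either replace an $A$-term using $A_1\leq D_2$, $A_2\leq D_3$ or $A_3=D_3$, or add $D_2$ if there is no $A$-term. So the sum is bounded by $D_i+D_j+A_{7-i-j}$ with $i,j\in\{2,3\}$. These three graphs are $2A_3+A_1$, $A_3+A_2+2A_1$ and $A_3+4A_1$.
\end{proof}

\begin{example}\label{ex1}
By Theorem \ref{proj}(a) and the table above, the following choices of \eqref{cone} give cubics with isolated singularities as shown.
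\[
\begin{array}{l|l|l}
f|_Q & \Delta & \text{Singularities of } X\\ \hline
(sw+t^3)^2-s^6 & 4s^8 & A_{11}\\
s^2w^2-st^5 & 4s^3t^5 & A_7+A_4\\
s^2w^2+st^3w & s^2t^6 & 2A_5+A_1
\end{array}
\]
These three combinations already appear in \cite{All} and \cite{DPW08}.
\end{example}

\subsection{Nodes and cusps}

\begin{proposition}\label{p1}
If a worst singularity $p$ of $X$ has type $A_1$ or $A_2$, then the other singularities are bounded as in Table \ref{list}.
\end{proposition}

\begin{proof}
In both cases $C$ misses $V$, and it is a reduced connected sextic of arithmetic genus $4$. If it has $N$ components, the genus formula shows that it has at most $N+3$ singular points. For $p$ of type $A_1$, the bound $N\leq6$ gives at most $9A_1$.

For $p$ of type $A_2$, the components correspond to the factors of \eqref{cone}, a cubic in $w$ with constant leading coefficient. So $N\leq3$. A component of degree one in $w$ is smooth. A component of degree two can be written as $w^2=d(s,t)$ with $d$ a quartic. It has at most one cusp, since $d$ has at most one triple root. Hence for $N=1,2,3$ the singularities of $C$ are bounded by $4A_2$, $A_2+4A_1$ and $6A_1$ respectively.
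\end{proof}

\begin{example}\label{ex2}
Three lines from each ruling of a smooth quadric form a curve $C$ with nine nodes. This gives the Segre cubic, with $10A_1$. For $5A_2$ we use the Weierstrass form of the Hesse pencil:
\[
f|_Q=w^3-3\beta w+2\gamma,\qquad \beta=s(s^3+8t^3),\qquad \gamma=s^6-20s^3t^3-8t^6 .
\]
Its discriminant in $w$ is a constant multiple of $\beta^3-\gamma^2=64\,t^3(s^3-t^3)^3$. At each of the four triple roots we have $\beta\neq0$, so only two sheets come together and $C$ is locally $w^2=u^3$. Thus $C$ has four cusps and $X$ has $5A_2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Project from a worst singularity. Propositions \ref{p3} and \ref{p2} establish the rows of Table \ref{list} of corank at least two. Corollary \ref{c3} and Proposition \ref{p1} give the bounds in the other rows.

The twelve combinations in (1) occur, by Proposition \ref{p2} and Examples \ref{ex1} and \ref{ex2}. Every other simple combination $T+R$ in the table lies below one of them:
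\begin{gather*}
D_7+A_3\leq D_8+A_3,\qquad\quad A_{10},\ A_9+A_1,\ A_8+A_2,\ A_6+A_4\ \leq\ A_{11},\\
3A_3+A_1,\ 2A_3+A_2+2A_1\ \leq\ D_5+2A_3,\qquad\quad 2A_3+4A_1\leq D_6+A_3+2A_1,\\
2A_2+4A_1,\ A_2+6A_1\ \leq\ 2A_3+A_2+2A_1 .
\end{gather*}
By Corollary \ref{deform}, all entries of the table occur. The same inequalities show that every constellation of $A_n$ singularities lies below one of the eight in (2). The entries are counted in Appendix \ref{count}.

By Corollary \ref{deform} again, maximality in (1) and (2) means maximality for $\leq$. It remains to see that no member of either list lies below another.

In (1), $3D_4$ has twelve vertices and the other graphs have ten or eleven. None of these lies below $3D_4$, since each is $5A_2$ or $10A_1$ or has a component with at least five vertices. Deleting a vertex from a graph with eleven vertices in (1) leaves no component of type $E$, and leaves some component with at least three vertices. So it never gives one of the graphs with ten vertices.

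In (2), the five graphs with ten vertices have at least four components and no component $A_5$. Deleting a vertex from $A_{11}$ or $A_7+A_4$ leaves at most three components, and deleting one from $2A_5+A_1$ leaves a component $A_5$.
\end{proof}

\section{Combinatorial description of the $ADE$ configurations}\label{comb}

Call the six vertices of $\Gamma$ that come from $K_{3,3}$ \emph{corners}, and the other nine \emph{midpoints}.

\begin{proof}[Proof of Theorem \ref{graph}]
Let $G$ be an induced subgraph of $\Gamma$ whose components are $ADE$ diagrams. We show that $G$ occurs on a cubic threefold.

Suppose first that no component of $G$ contains two corners. Let $G$ have $i$ corners on one side of $K_{3,3}$ and $j\leq i$ on the other. It contains no midpoint lying between two of these corners. Adding all other midpoints gives the induced subgraph
\[
i\,S_{3-j}+j\,S_{3-i}+(3-i)(3-j)A_1,\qquad (S_0,S_1,S_2,S_3)=(A_1,A_2,A_3,D_4).
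\]
For $j=0$ this lies below $3D_4$, with equality if $i=3$. For $(i,j)=(1,1)$, $(2,1)$, $(3,1)$, $(2,2)$, $(3,2)$, $(3,3)$ it is respectively
\[
2A_3+4A_1,\quad 2A_3+A_2+2A_1,\quad 3A_3+A_1,\quad 4A_2+A_1,\quad 3A_2+2A_1,\quad 6A_1 .
\]
All of these occur, by Theorem \ref{main}.

Now suppose that a component $T$ contains $d\geq2$ corners. They span a tree $P$ in $K_{3,3}$, and $P$ is a path because $T$ does not contain $\tilde E_6$. Every vertex of $T$ not on the subdivided path is the midpoint of an edge from $P$ to a corner outside $P$. Call such edges \emph{pendant}. Let $R$ be the subdivision of $K_{3,3}\setminus P$, with the far ends of the pendant edges deleted. Then $T+R$ is an induced subgraph of $\Gamma$ containing $G$.

Record the number of pendant edges at the successive corners of $P$ as a word. For $d=2,\dots,6$ its digits are at most those of $22$, $212$, $1111$, $10101$, $000000$. Up to reversal, the words for which $T$ is an $ADE$ diagram are the following.
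\[
\begin{array}{|c|c|l|}\hline
d & K_{3,3}\setminus P\text{, subdivided} & \text{Word: } T+R\\ \hline\hline
2 & 8\text{-cycle} & 00\colon A_3+(8\text{-cycle});\quad 10\colon A_4+A_7;\quad 11\colon 2A_5+A_1;\\
 & & 20\colon D_5+2A_3;\quad 21\colon D_6+A_3+2A_1\\ \hline
3 & A_5 & 000\colon 2A_5;\quad 100\colon A_6+A_4;\quad 101\colon A_7+A_4\text{ or }A_7+A_3;\\
 & & 200\colon D_7+A_3;\quad 201\colon D_8+A_3;\\
 & & 010\colon E_6+2A_2;\quad 110\colon E_7+A_2+A_1\\ \hline
4 & A_3 & 0000\colon A_7+A_3;\quad 1000\colon A_8+A_2;\quad 1001\colon A_9+A_1;\\
 & & 0100\colon E_8+A_2\\ \hline
5 & A_1 & 00000\colon A_9+A_1;\quad 10000\colon A_{10};\quad 10001\colon A_{11}\\ \hline
6 & 0 & 000000\colon A_{11}\\ \hline
\end{array}
\]
For the word $00$, the graph $G$ misses a vertex of the cycle, so $G\leq A_3+A_7$. This combination and all the other entries occur, by Theorem \ref{main}.

Conversely, we have just found inside $\Gamma$ every graph of Theorem \ref{main}(1) except $5A_2$ and $10A_1$. We have also found $4A_2+A_1$ and $9A_1\leq3D_4$, which contain all proper induced subgraphs of those two.
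\end{proof}

\appendix

\section{The list of combinations}\label{count}

For $R=0,A_1,A_2,A_3,A_4$, the combinations $K\leq R$ correspond to the partitions of $1,2,3,4,5$. There are $1,2,3,5,7$ of them. The remaining rows of Table \ref{list} are written out below, where $[K]_j$ stands for the $j+1$ combinations $K,\ K+A_1,\ \dots,\ K+jA_1$.
\[
\begin{array}{|c|l|c|}\hline
T & \text{Other singularities} & \text{Count}\\ \hline\hline
X_9 & [0]_2 & 3\\
E_7 & [A_2]_1,\ [0]_2 & 5\\
E_6 & 2A_2,\ [A_2]_1,\ [0]_2 & 6\\
D_6 & [A_3]_2,\ [A_2]_2,\ [0]_4 & 11\\
D_5 & 2A_3,\ A_3+A_2,\ 2A_2,\ [A_3]_2,\ [A_2]_2,\ [0]_4 & 14\\
D_4 & 2D_4,\ D_4+A_3,\ D_4+A_2,\ 2A_3,\ A_3+A_2,\ 2A_2,\ [D_4]_3,\ [A_3]_3,\ [A_2]_3,\ [0]_6 & 25\\
A_5 & [A_5]_1,\ [A_4]_1,\ [2A_2]_1,\ [A_3]_2,\ [A_2]_2,\ [0]_4 & 17\\
A_4 & A_4+A_2,\ 2A_3,\ A_3+A_2,\ [A_4]_1,\ [2A_2]_1,\ [A_3]_2,\ [A_2]_2,\ [0]_4 & 18\\
A_3 & [2A_3]_1,\ [A_3+A_2]_2,\ [2A_2]_2,\ [A_3]_4,\ [A_2]_4,\ [0]_6 & 25\\
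A_2 & 4A_2,\ [3A_2]_1,\ [2A_2]_2,\ [A_2]_4,\ [0]_6 & 18\\
A_1 & [0]_9 & 10\\ \hline
\end{array}
\]
The three blocks of Table \ref{list} thus have $21$, $74$ and $109$ entries, for a total of $204$.

\end{document}
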